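\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\Ts}{\mathsf T^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Lip}{Lip}
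\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Retractions from small biduals]{Banach Spaces with a Prescribed Bidual Quotient Which Are Not Lipschitz Retracts of Their Biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every separable Banach space $Z$ without the Schur property, we construct a space $X$ with a shrinking basis such that $X^{**}/X\cong Z$ and $X$ is not a Lipschitz retract of $X^{**}$. For $Z=\ell_2$ we also exclude uniformly continuous retractions. For Tsirelson's reflexive space we exclude uniformly continuous retractions of $B_{X^{**}}$ onto $B_X$. A second construction gives a space of type $2$ and cotype $2+\eps$, with a shrinking basis, which is not a uniformly continuous retract of its bidual.
\end{abstract}

\maketitle
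\tableofcontents

\section{Introduction and organisation}

The question whether every Banach space is a Lipschitz retract of its bidual goes back to Lindenstrauss \cite{Lin64}. Kalton found a nonseparable counterexample \cite{Kal11}, and proved that spaces with an unconditional finite-dimensional decomposition do admit such a retraction \cite[Theorem~5.2]{Kal12}. The separable case was settled by Acuaviva \cite[Theorem~1.1]{Acu}, who produced a space $X$ with a bimonotone basis and no uniformly continuous retraction of $B_{X^{**}}$ onto $B_X$. Su\'arez de la Fuente \cite{Sua} has since obtained separable $\mathcal L_\infty$-spaces with no such retraction.

These examples are far from reflexive. Their biduals are nonseparable, and they have trivial type and cotype. It is observed in \cite[Remark~5.5]{Acu} that the method used there cannot even give a separable dual. At the other extreme, $X$ is linearly complemented in $X^{**}$ as soon as $X^{**}/X$ is finite-dimensional. It is therefore natural to ask how small the quotient $X^{**}/X$ of a counterexample can be.

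Our main result shows that this quotient can be prescribed almost freely. We write $\Ts$ for Tsirelson's original reflexive space \cite{Tsi}. Coarse retractions are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $Z$ be a separable Banach space without the Schur property. There is a Banach space $X$ with a bimonotone shrinking basis such that $X^{**}/X$ is isomorphic to $Z$ and $X$ is not a Lipschitz retract of $X^{**}$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if there is a noncompact operator from $\ell_p$ to $Z$ for some $1<p<\infty$, then $X$ can be chosen to be neither a uniformly continuous nor a coarse retract of $X^{**}$;
\item if there is a noncompact operator from $\Ts$ to $Z$, then $X$ can be chosen so that $B_X$ is not a uniformly continuous retract of $B_{X^{**}}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
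\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a space $X$ with a bimonotone shrinking basis such that $X^{**}/X$ is reflexive, all iterated duals of $X$ are separable, and $B_X$ is not a uniformly continuous retract of $B_{X^{**}}$.
\item There is a space $X$ with a bimonotone shrinking basis such that $X^{**}/X\cong\ell_2$ and $X$ is not a uniformly continuous retract of $X^{**}$.
\item Let $Z$ be separable and contain no copy of $\ell_1$. Every space $X$ with $X^{**}/X\cong Z$ is a Lipschitz retract of $X^{**}$ if and only if $Z$ is finite-dimensional.
\end{enumerate}
\end{corollary}

Part (a) contains the main theorem of \cite{Acu}. Parts (a) and (b) cannot be merged: when $X^{**}/X\cong\ell_2$, a uniformly continuous retraction between the balls always exists (Proposition~\ref{prop:positive}). Some hypothesis on $Z$ is also needed in Theorem~\ref{thm:main}, because $X$ is complemented in $X^{**}$ whenever $X^{**}/X\cong\ell_1$.

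Our second result concerns local structure. A space of type $2$ and cotype $2$ is isomorphic to a Hilbert space by Kwapie\'n's theorem, so $\eps=0$ is impossible below.

\begin{theorem}\label{thm:type}
For every $\eps>0$ there is a Banach space of type $2$ and cotype $2+\eps$, with a bimonotone shrinking basis, which is neither a uniformly continuous nor a coarse retract of its bidual.
\end{theorem}

\subsection{Idea of the proof and organisation}
Let $Y$ be a space of convergent sequences in $Z$, let $Q\colon Y\to Z$ be the limit map, and let $T\colon W\to Z$ be an operator. Our examples are built from the pullback
\[
X=\{(y,w)\in Y\oplus_\infty W:Qy=Tw\}.
\]
The space $W$ lifts linearly to $X^{**}$, and the lift of $w$ lies within $O(\norm{Tw})$ of $X$. A retraction therefore gives a map $F$ on $W$ which is close to the identity where $T$ is small, and for which $TF$ lifts to $Y$. This mechanism is the one behind the renormings in \cite{Kal11,Acu}, which correspond to $T=2^{-n}I$.

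For Theorem~\ref{thm:main}, we take $W$ reflexive and $Y$ a Tsirelson version of the James--Lindenstrauss construction \cite{Lin71,Bel,BHO}, which makes $X^{**}/X\cong Z$. A limiting argument transfers $F$ to the summation quotient of \cite{Acu}. This suffices for part (ii).

The other assertions need a different obstruction. We let $T$ vanish on many copies of a badly complemented subspace $N$ of $\ell_\infty^d$. Concentration on Kalton's interlacing graphs, combined with averaging of derivatives, then turns $F$ into a projection onto $N$ whose norm is too small. For general $Z$, the limiting argument is replaced by the fact that the well-founded trees do not form an analytic set. For Theorem~\ref{thm:type}, both $Y$ and $W$ are built from the spaces of Pisier and Xu \cite{PX}.

Section~\ref{sec:prelim} contains the concentration lemmas, and Section~\ref{sec:obstruction} the new obstruction. Section~\ref{sec:pullback} studies the pullback. Theorems~\ref{thm:main} and~\ref{thm:type} are proved in Sections~\ref{sec:main} and~\ref{sec:type}, respectively.

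\section{Notation and preliminary results}\label{sec:prelim}

All spaces are real, $\N=\{1,2,\ldots\}$, and $\cU$ is a fixed free ultrafilter on $\N$. We write FDD for finite-dimensional decomposition and refer to \cite{LT} for the standard facts about bases and FDDs. In particular, an FDD is shrinking exactly when every bounded block sequence has convex combinations of arbitrarily small norm.

The modulus of a map $R$ is $\omega_R(t)=\sup\{\norm{Rx-Ry}:\norm{x-y}\le t\}$. A retraction $R\colon X^{**}\to X$ is \emph{coarse} if $\omega_R$ is finite everywhere; no continuity is assumed. Subdividing segments shows that uniformly continuous retractions are coarse, and that a coarse retraction satisfies $\omega_R(t)\le L(t+1)$ with $L=\omega_R(1)$. The maps $R_\delta x=\delta R(x/\delta)$ are then retractions with
\begin{equation}\label{eq:rescale}
\omega_{R_\delta}(t)\le L(t+\delta)\qquad(t\ge0,\ \delta>0).
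\end{equation}

The following form of Pe{\l}czy\'nski's argument \cite{Pel} allows us to work with FDDs.

\begin{lemma}\label{lem:basis}
If $X_0$ has a shrinking FDD, then there is a reflexive space $X_1$ such that $X_0\oplus X_1$ has a shrinking basis, which is bimonotone in an equivalent norm.
\end{lemma}

\begin{proof}
Let $E$ be a block of the FDD, of dimension $d$. Extend an Auerbach system $(x_i,x_i^*)_{i\le d}$ of $E$ periodically to $i\le d^2$. The unit vectors are a monotone basis of $\R^{d^2}$ with the norm $\max_k\norm{\sum_{i\le k}c_ix_i}$. The contraction $c\mapsto\sum c_ix_i$ has the right inverse $x\mapsto(x_i^*(x)/d)_i$, of norm at most $2$. If $E'$ is its kernel, then $E\oplus E'$ has a basis whose constant is bounded by a universal number.

Let $X_1$ be the $\ell_2$-sum of the spaces $E'$. The spaces $E\oplus E'$ form a shrinking FDD of $X_0\oplus X_1$, and we concatenate their bases. The last assertion is standard.
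\end{proof}

Passing from $X_0$ to a renorming of $X_0\oplus X_1$ preserves the bidual quotient up to isomorphism. It also preserves the absence of a Lipschitz or coarse retraction, since one can restrict to $X_0^{**}$ and project onto $X_0$. The same holds for uniformly continuous retractions between the balls, after rescaling and composing with the radial retraction \cite[Lemma~5.3]{Acu}.

Let $E_1\subseteq E_2\subseteq\cdots$ be finite-dimensional subspaces with dense union in a Banach space $Z$. A \emph{path} is a sequence $y=(y(m))_{m\ge0}$ with $y(0)=0$ and $y(m)\in E_m$ for $m\ge1$. The stopped path $y^m$ is given by $y^m(l)=y(\min\{l,m\})$. We write $\chi_m$ for the indicator of $[m,\infty)$. For $1\le s<\infty$, put
\[
\Var_s(y)=\sup_{0\le m_0<\cdots<m_r}\Big(\sum_{j=1}^r\norm{y(m_j)-y(m_{j-1})}^s\Big)^{1/s}.
\]
Let $[\N]^k$ be the set of increasing $k$-tuples $\bn=(n_1,\ldots,n_k)$. We abbreviate $\lim_{n_1\to\cU}\cdots\lim_{n_k\to\cU}$ to $\lim_\bn$. Two tuples \emph{interlace} if $n_1<m_1<\cdots<n_k<m_k$.

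The next lemma is a version of Kalton's concentration inequality \cite{Kal07}; see \cite{BLPP} for inequalities of this kind with an exponent $s$.

\begin{lemma}\label{lem:concentration}
Let $g$ be a $\Var_s$-bounded map from $[\N]^k$ into the paths. Suppose that $\Var_s(g(\bn)-g(\bm))\le\theta$ whenever $\bn$ and $\bm$ interlace. Then there is a path $y$ with $\Var_s(y)<\infty$ and
\[
\lim_\bn\Var_s(g(\bn)-y)\le k^{1-1/s}\theta .
\]
\end{lemma}

\begin{proof}
Every path $x$ satisfies $\Var_s(x)^s\ge\Var_s(x^m)^s+\Var_s(x-x^m)^s$. If $\Var_s(x)<\infty$, then $\Var_s(x^m)\to\Var_s(x)$, and hence $\Var_s(x-x^m)\to0$. Let $(u_n)$ be $\Var_s$-bounded and pointwise null along $\cU$. Apply the first inequality to $x+u_n$, and let $n\to\cU$ and then $m\to\infty$. This gives
\begin{equation}\label{eq:gain}
\lim_{n\to\cU}\Var_s(x+u_n)^s\ge\Var_s(x)^s+\lim_{n\to\cU}\Var_s(u_n)^s .
\end{equation}

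Put $g_k=g$, and let $g_{j-1}(n_1,\ldots,n_{j-1})$ be the pointwise limit of $g_j(n_1,\ldots,n_j)$ as $n_j\to\cU$. These limits exist because each $E_m$ is finite-dimensional, and they are $\Var_s$-bounded. Set $y=g_0$, $d_j=g_j-g_{j-1}$ and $\lambda_j=\lim_\bn\Var_s(d_j(\bn))$. Then
\[
g(\bn)-g(\bm)=\sum_{j=1}^k\big(d_j(\bn)-d_j(\bm)\big).
\]
Take limits successively in $m_k,n_k,\ldots,m_1,n_1$. At each step, only the last remaining summand depends on the variable in question, and it is pointwise null. Hence \eqref{eq:gain} gives $2\sum_j\lambda_j^s\le\theta^s$. By H\"older's inequality, $\lim_\bn\Var_s(g(\bn)-y)\le\sum_j\lambda_j\le k^{1-1/s}\theta$.
\end{proof}

Let $\mathsf C$ be the set of finitely supported sequences in $[0,1]$, with the supremum metric. It contains the staircases
\[
a_\bn=\frac1k\sum_{j=1}^k1_{[1,n_j]}\qquad(\bn\in[\N]^k).
\]

\begin{lemma}\label{lem:tight}
Let $\mu\colon\mathsf C\to\ell_1$ be uniformly continuous. There are $a^k\in\mathsf C$, with $a^k=1$ on $[1,k]$, such that $(\mu(a^k))_k$ converges in norm.
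\end{lemma}

\begin{proof}
The map $\mu$ is bounded because $\mathsf C$ is bounded and convex. Partial sums identify $\ell_1$ with the scalar paths of finite $1$-variation. Interlacing tuples satisfy $\norm{a_\bn-a_\bm}_\infty=1/k$, so Lemma~\ref{lem:concentration} gives $c_k\in\ell_1$ with
\[
\lim_{\bn\in[\N]^k}\norm{\mu(a_\bn)-c_k}\le\omega_\mu(1/k).
\]
If $\bn'\in[\N]^{bk}$ and $\bn=(n'_b,n'_{2b},\ldots,n'_{kb})$, then $\norm{a_\bn-a_{\bn'}}_\infty\le1/k$. Taking the limit in $\bn'$ yields $\norm{c_k-c_{bk}}\le3\omega_\mu(1/k)$. Thus $(c_{2^k})_k$ converges. Let $a^k=a_\bn$, where $\bn$ has length $2^k$, $n_1\ge k$, and $\norm{\mu(a_\bn)-c_{2^k}}\le\omega_\mu(2^{-k})+1/k$.
\end{proof}

\section{An obstruction for the summation quotient}\label{sec:obstruction}

For $V=\ell_\infty^d$, consider the $V$-valued form of the summation quotient of \cite{Acu}:
\[
\cL_V=\Big(\bigoplus_{l=1}^\infty\ell_\infty^l(V)\Big)_{\ell_1},\qquad
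\Sigma\colon\cL_V\to c_0(V),\qquad(\Sigma u)_j=\sum_{l\ge j}u_l(j).
\]
A linear map $q\colon V\to V$ acts coordinatewise on sequences. We write $xe_j$ for the sequence with $x\in V$ in position $j$ and zeros elsewhere.

Linearising a retraction by averaging its derivative is an idea of Lindenstrauss \cite{Lin64}. In the next proposition, the role of Lemma~\ref{lem:tight} is to prevent a loss of mass in $\cL_V$ while we average over more and more coordinates.

\begin{proposition}\label{prop:obstruction}
Let $q\colon V\to V$ be linear with kernel $N$, where $\{0\}\ne N\ne V$. Equip $c_{00}(V)$ with a norm $|\cdot|$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|v|\le\norm v_\infty$ if $v\in c_{00}(N)$ or if $v$ has only one nonzero entry;
\item $(xe_j)_j$ is weakly null for every $x\in V$.
\end{enumerate}
Let $\varphi\colon c_{00}(V)\to\cL_V$ be Lipschitz and let $\Phi\colon c_{00}(V)\to\ell_\infty(V)$ be $L$-Lipschitz. Suppose that $\Sigma\varphi=q\Phi$ and that $\Phi$ is the identity on $c_{00}(N)$. Then there is a projection of $V$ onto $N$ of norm at most $L$.
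\end{proposition}

\begin{proof}
Suppose that there is none. By compactness, there is $\gamma>0$ such that every linear map $B\colon V\to V$ satisfies
\begin{equation}\label{eq:gamma}
\norm B\le L\ \text{ and }\ \norm{(B-I)|_N}\le\gamma\quad\Longrightarrow\quad\norm{qB}\ge2\gamma .
\end{equation}

We first choose the averaging measure. Write $V=N\oplus N'$ and let $0<t\le1$. Take independent random vectors $\eta_j\in B_N$ and $\eta_j'\in t2^{-j}B_{N'}$, $j\in\N$, with $C^1$ densities on $N$ and $N'$. All the $\eta_j$ have the same density $\psi$. Let $\psi_j$ be the density of $\xi_j=\eta_j+\eta_j'$ on $V$, and put
\[
\sigma_j=D\psi_j(\xi_j)/\psi_j(\xi_j).
\]
This is an integrable random element of $V^*$. The number $c=\E\norm{\sigma_j|_N}$ depends only on $\psi$, so we may fix $t$ with $(L+1)tc\le\gamma$. For $a\in\mathsf C$, write $a\xi=(a_j\xi_j)_j$ and $a\eta=(a_j\eta_j)_j$. By (a),
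\begin{equation}\label{eq:axi}
|a\xi-a'\xi|\le2\norm{a-a'}_\infty,\qquad|a\xi-a\eta|\le t .
\end{equation}

The random variable $\Theta=\sum_j2^{-j}\norm{\sigma_j}/(1+\E\norm{\sigma_j})$ is integrable. By \eqref{eq:axi}, the formula
\[
\mu(a)=\big(\E[\Theta\norm{\varphi(a\xi)_l}]\big)_{l\ge1}
\]
defines a Lipschitz map from $\mathsf C$ to $\ell_1$. Let $(a^k)$ be given by Lemma~\ref{lem:tight}. The tails of the vectors $\mu(a^k)$ tend to zero uniformly in $k$, and each $\norm{\sigma_j}$ is at most a constant multiple of $\Theta$. We can therefore choose $j_1<j_2<\cdots$ such that
\begin{equation}\label{eq:tails}
\E\Big[\norm{\sigma_{j_r}}\sum_{l\ge j_{r+1}}\norm{\varphi(a^k\xi)_l}\Big]\le\gamma\qquad(k,r\in\N).
\end{equation}

Let $h$ be a continuous map from $c_{00}(V)$ into a finite-dimensional space. Since $a^k=1$ on $[1,k]$, the function $u\mapsto\E h(a^k\xi+u)$ on $V^k$ is a convolution with a compactly supported $C^1$ density. Denote its derivative at $0$ by $\Lambda_kh$. Differentiating the density gives
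\begin{equation}\label{eq:parts}
\Lambda_kh(xe_j)=-\E[\sigma_j(x)h(a^k\xi)]\qquad(x\in V,\ j\le k).
\end{equation}
If $h$ is Lipschitz, then $\norm{\Lambda_kh(u)}\le\Lip(h)|u|$. The same differentiation, applied to the $j$th coordinate, gives $x=-\E[\sigma_j(x)\xi_j]$.

For $j\le k$, define $B_{jk}x=\Lambda_k\Phi_j(xe_j)$, where $\Phi_j$ is the $j$th coordinate of $\Phi$. By (a), $\norm{B_{jk}}\le L$. Since $\Phi_j(a^k\eta)=\eta_j$, \eqref{eq:axi} gives $\norm{\Phi_j(a^k\xi)-\xi_j}\le(L+1)t$. Hence, for $x\in B_N$,
\[
\norm{B_{jk}x-x}=\big\|\E[\sigma_j(x)(\Phi_j(a^k\xi)-\xi_j)]\big\|\le(L+1)tc\le\gamma .
\]
By \eqref{eq:gamma}, $\norm{qB_{jk}}\ge2\gamma$.

Now put $h_r(v)=\sum_{j_r\le l<j_{r+1}}\varphi(v)_l(j_r)\in V$. The identity $\Sigma\varphi=q\Phi$ gives
\[
\norm{q\Phi_{j_r}(v)-h_r(v)}\le\sum_{l\ge j_{r+1}}\norm{\varphi(v)_l}.
\]
By \eqref{eq:tails} and \eqref{eq:parts}, for $k\ge j_r$ the map $x\mapsto\Lambda_kh_r(xe_{j_r})$ is within $\gamma$ of $qB_{j_rk}$. It therefore has norm at least $\gamma$.

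The maps $h_r$ use disjoint sets of coordinates of $\varphi$. Thus $(h_1,\ldots,h_n)$ is $\Lip(\varphi)$-Lipschitz into $\ell_1^n(V)$ for every $n$, and
\[
\Lambda u=\Big(\lim_{k\to\cU}\Lambda_kh_r(u)\Big)_{r\ge1}
\]
defines a bounded operator from $c_{00}(V)$ to $\ell_1(V)$. By (b) and Schur's theorem, $\norm{\Lambda(xe_j)}\to0$ for each $x\in V$. The convergence is uniform on $B_V$, since $V$ is finite-dimensional. But $x\mapsto\Lambda(xe_{j_r})$ has norm at least $\gamma$ for every $r$, a contradiction.
\end{proof}

\section{Pullbacks of path spaces}\label{sec:pullback}

\begin{definition}
A \emph{path space} is a Banach space $Y$ of paths which contains the eventually constant paths and satisfies the following, for some constant $C$.
\begin{enumerate}[label=(Y\arabic*)]
\item $\sup_m\norm{y(m)}\le\norm y$ for $y\in Y$, and $\norm{z\chi_m}\le C\norm z$ for $z\in E_m$.
\item $\norm{y^m}\le C\norm y$ and $y^m\to y$ for $y\in Y$.
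\item Every bounded sequence of finitely supported paths with successive supports has convex combinations of arbitrarily small norm.
\end{enumerate}
It is \emph{boundedly complete} if it contains every path $y$ with $\sup_m\norm{y^m}<\infty$.
\end{definition}

By (Y1) and (Y2), the limit $Qy=\lim_my(m)$ exists for every $y\in Y$. The operator $Q\colon Y\to Z$ is onto, since each element of $Z$ is the sum of an absolutely convergent series from $\bigcup_mE_m$.

Let $W$ have a shrinking FDD with partial-sum projections $P_m$, and put $W_0=\bigcup_mP_mW$. Let $T\colon W\to Z$ be an operator with $TP_mW\subseteq E_m$ for all $m$. Define
\[
X(Y,T)=\{(y,w)\in Y\oplus_\infty W:Qy=Tw\}.
\]

\begin{proposition}\label{prop:pullback}
The operators
\begin{equation}\label{eq:Am}
A_m(y,w)=\big(y^{m-1}+(TP_mw-y(m-1))\chi_m,\ P_mw\big)
\end{equation}
are the partial-sum projections of a shrinking FDD of $X=X(Y,T)$. If $Y$ is boundedly complete and $W$ is reflexive, then $X^{**}/X\cong Z$.
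\end{proposition}

\begin{proof}
The path in \eqref{eq:Am} agrees with $y$ before time $m$ and equals $TP_mw$ from then on. So the $A_m$ are uniformly bounded finite-rank operators from $Y\oplus W$ into $X$, and $A_mA_n=A_{\min\{m,n\}}$. On $X$ we have $TP_mw-y(m-1)\to Tw-Qy=0$, whence $A_mx\to x$.

Let $(y_l,w_l)\in(A_{m_{l+1}}-A_{m_l})X$ be a bounded block sequence. Then $(w_l)$ is weakly null, so after passing to convex blocks we may assume that $\norm{w_l}\to0$. The path $y_l'=y_l-(Tw_l)\chi_{m_{l+1}}$ is supported in $[m_l,m_{l+1})$, and $\norm{y_l-y_l'}\to0$. Applying (Y3) to the tails of $(y_l')$ shows that the FDD is shrinking.

Consequently, $x^{**}\mapsto(A_m^{**}x^{**})_m$ identifies $X^{**}$ with the space of bounded sequences $(x_m)$ in $X$ such that $A_mx_{m+1}=x_m$. Assume the additional hypotheses, and write $x_m=(y_m,w_m)$. By reflexivity, $w_m=P_mw$ for a unique $w\in W$. There is a unique path $y$ which agrees with $y_m$ before time $m$ for every $m$, and $y\in Y$ by (Y2) and bounded completeness. Thus $x_m=A_m(y,w)$ for a unique $(y,w)\in Y\oplus W$.

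This identifies $X^{**}$ with $Y\oplus W$, and the canonical embedding with the inclusion. The surjection $(y,w)\mapsto Qy-Tw$ onto $Z$ has kernel $X$.
\end{proof}

The next lemma adapts the comparison of liftings in \cite[Theorem~3.1]{Acu}.

\begin{lemma}\label{lem:maps}
There is a constant $\kappa$, depending only on $X=X(Y,T)$, with the following property. For every retraction $R\colon X^{**}\to X$ there are maps $f\colon W_0\to Y$ and $F\colon W_0\to W$ such that $f(0)=0$, $Qf=TF$, and
\begin{align*}
\max\{\norm{f(w)-f(w')},\norm{F(w)-F(w')}\}&\le\omega_R(\kappa\norm{w-w'}),\\
\norm{F(w)-w}&\le\omega_R(\kappa\norm{Tw}).
\end{align*}
For a retraction of $B_{X^{**}}$ onto $B_X$, the same holds on $\{w\in W_0:\norm w\le1/\kappa\}$.
\end{lemma}

\begin{proof}
Let $\kappa=\max\{1,C\norm T,2C\}$. For $w\in W_0$ and all large $m$, the vector $S_mw=((Tw)\chi_m,w)$ belongs to $X$. Let $Sw\in X^{**}$ be its weak$^*$ limit along $\cU$. Then $S$ is linear, $\norm{Sw}$ and $\norm{S_mw}$ are at most $\kappa\norm w$, and $\norm{Sw-S_mw}\le\kappa\norm{Tw}$. Put $(f(w),F(w))=R(Sw)$. The last estimate of the lemma follows from $R(S_mw)=S_mw$, and the other assertions are immediate.
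\end{proof}

\section{The counterexamples with a prescribed quotient}\label{sec:main}

Let $\cS$ be the Schreier family, consisting of the empty set and the sets $A\subseteq\N$ with $|A|\le\min A$. Call a family $\cF\supseteq\cS$ of finite subsets of $\N$ \emph{admissible} if it is closed under taking subsets and no infinite set has all its finite subsets in $\cF$. The following lemma combines Tsirelson's construction \cite{Tsi} with a variation norm, in the spirit of \cite{BHO}.

\begin{lemma}\label{lem:tsirelson}
Let $\cF$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any chain $(E_m)$ as in Section~\ref{sec:prelim}, there is a boundedly complete path space $Y_\cF$ such that
\[
\sum_{j=1}^r\norm{y(m_j)-y(m_{j-1})}\le\norm y\qquad(\{m_0<\cdots<m_r\}\in\cF).
\]
\item There is a reflexive sequence space $H_\cF$, with the unit vectors as a basis, such that $\norm w_\infty\le\norm w$, with equality if $\supp w\in\cF$.
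\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the smallest set of functions which contains $1_A$ for every $A\in\cF$, and which contains $\frac12(g_1+\cdots+g_n)$ whenever $g_1,\ldots,g_n\in\Gamma$ are nonzero and $n\le\supp g_1<\cdots<\supp g_n$. Let $\overline\Gamma$ be its closure in $[0,1]^\N$. Both sets are closed under multiplication by indicators. We claim that
\begin{equation}\label{eq:doubling}
\text{for all $g\in\overline\Gamma$ and $k\in\N$ there is $m$ with }2^kg\chi_m\in\overline\Gamma.
\end{equation}
It suffices to treat $k=1$ and $g$ of infinite support. By admissibility, $g$ is not a limit of indicators of members of $\cF$. It is therefore a limit of elements $\frac12(g_1+\cdots+g_n)$ as above, with $n\le\min\supp g$. Along a subsequence, $n$ is constant and each $g_i$ converges. The nonzero limits have successive supports, and $2g$ eventually agrees with the last of them. This proves \eqref{eq:doubling}.

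For a path $y$, put
\[
\var_g(y)=\sup_{1\le m_0<\cdots<m_r}\sum_{j=1}^r\min\{g(m_{j-1}),g(m_j)\}\,\norm{y(m_j)-y(m_{j-1})}.
\]
Let $Y_\cF$ consist of the paths for which
\[
\norm y=\sup_m\norm{y(m)}+\sup_{g\in\Gamma}\var_g(y)
\]
is finite. This norm is lower semicontinuous under pointwise convergence, which gives completeness and bounded completeness. The estimate in (i), condition (Y1), and the bound $\norm{y^m}\le3\norm y$ are immediate.

For $y\in Y_\cF$, let $\beta_m=\sup_{g\in\Gamma}\var_{g\chi_m}(y)$. This sequence is nonincreasing. Suppose that $\beta_m>\delta>0$ for all $m$. Then for every $n$ there are $g_i\in\Gamma$ with $n\le\supp g_1<\cdots<\supp g_n$ and $\var_{g_i}(y)>\delta$. This gives $\norm y\ge n\delta/2$ for every $n$, which is absurd. Hence $\beta_m\to0$. For $l>m\ge2$ we have $\{m,l\}\in\cS$, so $\norm{y(l)-y(m)}\le\beta_m$. It follows that $\norm{y-y^m}\le3\beta_m$, proving (Y2).

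For (Y3), let $y_l$ be paths of norm at most $1$ supported in successive finite intervals $K_l$. Then
\[
\var_g(y_l)\le h_l(g):=\var_{g1_{K_l}}(y_l)+2\max_{K_l}g .
\]
The function $h_l$ is continuous, positively homogeneous, depends only on $g|_{K_l}$, and is at most $3$ on $\overline\Gamma$. By \eqref{eq:doubling}, $h_l\to0$ pointwise on $\overline\Gamma$. So $(h_l,e_l)$ is weakly null in $C(\overline\Gamma)\oplus c_0$. Mazur's theorem gives convex coefficients $c_l$ for which $\max_lc_l+\norm{\sum c_lh_l}_\infty$ is arbitrarily small. This quantity dominates $\norm{\sum c_ly_l}$.

For (ii), complete $c_{00}$ in the norm $\sup_{g\in\Gamma}\sum_kg(k)|x(k)|$. The unit vectors form a normalised $1$-unconditional basis. It is boundedly complete, because a sum of $n$ successive blocks of norm greater than $\delta$, supported beyond $n$, has norm at least $n\delta/2$. It is shrinking by the preceding paragraph, applied to $h_l(g)=\sum_kg(k)|x_l(k)|$ for a bounded block sequence $(x_l)$. The completion is therefore reflexive, and its dual $H_\cF$ has the stated properties.
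\end{proof}

We next choose coordinates in $Z$.

\begin{lemma}\label{lem:coordinates}
Let $Z$ be separable, let $G_0$ be reflexive, and let $D_0\colon G_0\to Z$ be noncompact. There are a normalised basic sequence $(b_k)$ in $G_0$ with closed span $G$, an operator $D\colon G\to Z$, functionals $z_k^*\in B_{Z^*}$, and finite-dimensional spaces $\{0\}=Z_0\subseteq Z_1\subseteq\cdots$ with dense union in $Z$, such that
\[
Db_k\in Z_k,\qquad z_j^*(Db_k)=\delta_{jk},\qquad z_k^*|_{Z_{k-1}}=0 .
\]
If $G_0=\ell_p$, or if $G_0=\Ts$ and $p=\infty$, we can also arrange that
\begin{equation}\label{eq:upper}
\Big\|\sum_{k\in A}c_kb_k\Big\|\le C\norm{(c_k)_{k\in A}}_p\qquad(A\in\cS).
\end{equation}
\end{lemma}

\begin{proof}
After scaling $D_0$, there is a normalised weakly null basic sequence $(u_i)$ with $\norm{D_0u_i}\ge4$. In the two special cases, take it equivalent to a normalised block sequence. All its subsequences then satisfy \eqref{eq:upper}. For $\Ts$, this is the property that $\norm{\sum_{i\le n}x_i}\le2\max_i\norm{x_i}$ for blocks $n\le x_1<\cdots<x_n$.

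Suppose that $z_j$, $z_j^*$ and $Z_j$ have been chosen for $j<k$. Since $(D_0u_i)$ is weakly null, $\liminf_i\dist(D_0u_i,Z_{k-1})\ge2$. For a sufficiently large $i$, the vector
\[
z_k=D_0u_i-\sum_{j<k}z_j^*(D_0u_i)z_j
\]
therefore satisfies $\norm{z_k-D_0u_i}\le2^{-k}$ and $\dist(z_k,Z_{k-1})\ge1$. Put $b_k=u_i$, and choose $z_k^*\in B_{Z^*}$ vanishing on $Z_{k-1}$ with $z_k^*(z_k)=1$. Let $Z_k$ be spanned by $Z_{k-1}$, $z_k$ and the $k$th term of a fixed dense sequence. The perturbations are summable, so $Db_k=z_k$ defines an operator.
\end{proof}

The lemma applies to every $Z$ in Theorem~\ref{thm:main}. Indeed, a normalised weakly null sequence in $Z$ defines a weakly compact, noncompact operator from $\ell_1$ to $Z$, and weakly compact operators factor through reflexive spaces \cite{DFJP}. We fix the objects given by the lemma.

Let $\mathcal Q$ be the countable set of square rational matrices $q$ such that $\norm{qx}_1\le\norm x_\infty$ for all $x$. We shall use the following fact.
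\begin{equation}\label{eq:bad}
\parbox{0.82\textwidth}{For every $L\ge1$ there is a $d\times d$ matrix $q\in\mathcal Q$ such that no projection of $\ell_\infty^d$ onto $\ker q$ has norm at most $L$.}
\end{equation}
To see this, let $N\subseteq\ell_\infty^{2^n}$ be spanned by the $n$ Rademacher vectors. It is isometric to $\ell_1^n$, whose projection constant tends to infinity with $n$ \cite{Gru}. Take for $q$ a small rational multiple of the orthogonal projection onto $N^\perp$.

Let $(q_i)$ list every member of $\mathcal Q$ infinitely often. Partition $\N$ into successive intervals $I_i$ whose lengths are the sizes of the $q_i$. Let $\mathbf q=\bigoplus_iq_i$ act on scalar sequences, and put $\hat qw=\sum_k(\mathbf qw)_kb_k$ whenever the series converges. For admissible $\cF$, define
\[
W_\cF=\{w\in H_\cF:\hat qw\text{ exists}\},\qquad\norm w=\max\{\norm w_{H_\cF},\norm{\hat qw}_G\}.
\]
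This space is isometric to a closed subspace of $H_\cF\oplus_\infty G$, so it is reflexive. The restrictions to $I_1\cup\cdots\cup I_m$ are the partial-sum projections of an FDD. Set
\[
E_m=Z_{\max I_m},\qquad T=D\hat q\colon W_\cF\to Z,\qquad X_\cF=X(Y_\cF,T).
\]
By Proposition~\ref{prop:pullback}, $X_\cF$ has a shrinking FDD and $X_\cF^{**}/X_\cF\cong Z$. In view of Lemma~\ref{lem:basis}, it remains to choose $\cF$ so that the relevant retractions do not exist.

The contractions $\zeta_i\colon Z\to\ell_\infty(I_i)$, $\zeta_iz=(z_k^*(z))_{k\in I_i}$, satisfy
\begin{equation}\label{eq:zeta}
\zeta_iTw=q_i(w|_{I_i}),\qquad\zeta_i|_{E_m}=0\quad(m<i).
\end{equation}
Fix a $d\times d$ matrix $q\in\mathcal Q$ and put $V=\ell_\infty^d$. A \emph{frame} for $q$ is a finite or infinite sequence of positive integers
\[
m_0<i_1\le m_1<i_2\le m_2<\cdots\qquad\text{with }q_{i_j}=q\text{ for all }j.
\]
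Given a frame, let $Jv$ be the scalar sequence which equals $v_j\in V$ on $I_{i_j}$ and vanishes off these intervals. Given also a path-valued map $f$ and a sequence-valued map $F$, put
\begin{equation}\label{eq:read}
\begin{aligned}
\varphi(v)_l(j)&=\zeta_{i_j}\big(f(Jv)(m_l)-f(Jv)(m_{l-1})\big)\qquad(1\le j\le l),\\
\Phi(v)_j&=F(Jv)|_{I_{i_j}} .
\end{aligned}
\end{equation}
By \eqref{eq:zeta},
\begin{equation}\label{eq:telescope}
\sum_{l=j}^r\varphi(v)_l(j)=\zeta_{i_j}\big(f(Jv)(m_r)\big)\qquad(j\le r).
\end{equation}
Moreover, with $y=f(Jv)-f(Jv')$,
\begin{equation}\label{eq:mass}
\sum_{l=1}^r\norm{\varphi(v)_l-\varphi(v')_l}\le\sum_{l=1}^r\norm{y(m_l)-y(m_{l-1})}.
\end{equation}

For $v\in c_{00}(V)$, put $|v|_p=\max\{\norm v_\infty,\norm{qv}_p\}$, where the last norm is taken over all scalar coordinates.

\begin{lemma}\label{lem:limit}
Assume \eqref{eq:upper} and let $X=X_\cS$. There is a constant $K$, independent of $q\in\mathcal Q$, with the following property. Let $\omega$ be continuous and nondecreasing with $\omega(0)=0$, and let $R_n\colon X^{**}\to X$ be retractions with $\omega_{R_n}\le\omega+1/n$. Then, on $\Omega=c_{00}(V)$, there are maps $\varphi\colon\Omega\to\cL_V$ and $\Phi\colon\Omega\to\ell_\infty(V)$ such that $\Sigma\varphi=q\Phi$ and
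\begin{align*}
\max\{\norm{\varphi(v)-\varphi(v')},\norm{\Phi(v)-\Phi(v')}\}&\le\omega(K|v-v'|_p),\\
\norm{\Phi(v)-v}_\infty&\le\omega(K\norm{qv}_p).
\end{align*}
For retractions of $B_{X^{**}}$ onto $B_X$, the same holds on $\Omega=\{v\in c_{00}(V):|v|_p<1/K\}$.
\end{lemma}

\begin{proof}
Consider a frame ending at $m_n$, with $m_0>dn$. Both $\{m_0,\ldots,m_n\}$ and $\bigcup_{j\le n}I_{i_j}$ belong to $\cS$. By Lemma~\ref{lem:tsirelson}(ii) and \eqref{eq:upper}, there is $K$, independent of $q$ and of the frame, such that
\[
\kappa\norm{Jv}\le K|v|_p,\qquad\kappa\norm{TJv}\le K\norm{qv}_p\qquad(v\in V^n).
\]

Let $f_n,F_n$ be the maps obtained from $R_n$ by Lemma~\ref{lem:maps}. List the rational vectors of $\Omega$ as $(v^s)$, with $v^s$ supported in $[1,s]$. For each $n$, choose a frame as above inductively, so that
\[
\norm{Qf_n(Jv^s)-f_n(Jv^s)(m_r)}\le1/r\qquad(s\le r\le n).
\]
This is possible because, for $s\le r$, the vector $Jv^s$ depends only on $i_1,\ldots,i_r$, and these are chosen before $m_r$. Define $\varphi^n,\Phi^n$ by \eqref{eq:read}. From $Qf_n=TF_n$, \eqref{eq:zeta} and \eqref{eq:telescope}, we get
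\begin{equation}\label{eq:approx}
\Big\|q\Phi^n(v^s)_j-\sum_{l=j}^r\varphi^n(v^s)_l(j)\Big\|\le1/r\qquad(j,s\le r\le n).
\end{equation}

By \eqref{eq:mass} and Lemmas~\ref{lem:maps} and~\ref{lem:tsirelson}(i), the maps $\varphi^n,\Phi^n$ satisfy the two required estimates on $\Omega\cap V^n$ up to an error $1/n$. They also vanish at $0$. Let $\varphi(v^s)$ and $\Phi(v^s)$ be their coordinatewise limits as $n\to\cU$. These limits belong to $\cL_V$ and $\ell_\infty(V)$ and satisfy the estimates exactly. Letting $n\to\cU$ and then $r\to\infty$ in \eqref{eq:approx} gives $\Sigma\varphi(v^s)=q\Phi(v^s)$. Finally, extend both maps to $\Omega$ by uniform continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (i). Take $G_0=\ell_p$ and suppose that $X_\cS$ is a coarse retract of its bidual. By \eqref{eq:rescale}, Lemma~\ref{lem:limit} applies with $\omega(t)=Lt$ for some $L$. For every $q\in\mathcal Q$ we obtain $KL$-Lipschitz maps $\varphi,\Phi$ with $\Sigma\varphi=q\Phi$, such that $\Phi(v)=v$ whenever $qv=0$. The norm $|\cdot|_p$ satisfies condition (a) of Proposition~\ref{prop:obstruction} by the definition of $\mathcal Q$, and condition (b) because $p>1$. The conclusion of that proposition contradicts \eqref{eq:bad}.

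For (ii), take $G_0=\Ts$ and $p=\infty$. Suppose that $R$ is a uniformly continuous retraction between the balls of $X_\cS^{**}$ and $X_\cS$. Its modulus $\omega$ is subadditive, hence continuous. Put $c=1/(2K)$ and choose a rational $\delta\in(0,1]$ with $\omega(\delta/2)\le c/2$. Apply Lemma~\ref{lem:limit} with $R_n=R$ and the $1\times1$ matrix $q=\delta$, for which $|v|_\infty=\norm v_\infty$. The map
\[
\mu\colon\mathsf C\to\ell_1,\qquad\mu(a)=(\norm{\varphi(ca)_l})_{l\ge1},
\]
is uniformly continuous, and $\norm{\Phi(ca)-ca}_\infty\le c/2$. If $a_k=1$, then
\[
\sum_{l\ge k}\mu(a)_l\ge|(\Sigma\varphi(ca))_k|=\delta|\Phi(ca)_k|\ge\delta c/2 .
\]
This contradicts Lemma~\ref{lem:tight}.

We turn to the general assertion. Suppose that $X_\cF$ is a Lipschitz retract of its bidual for every admissible $\cF$. Enumerate $\mathcal Q$. Choose pairwise disjoint finite sets $M_t\subseteq\N$, indexed by $t\in\N^{<\N}$, such that for each of the first $|t|+1$ matrices $q$, the set $M_t$ contains an interval $I_i$ with $q_i=q$. For a tree $\tau$ on $\N$, put
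\[
\cF_\tau=\cS\cup\Big\{A:A\subseteq\bigcup_{s\preceq t}M_s\text{ for some }t\in\tau\Big\}.
\]
Suppose that an infinite set $M$ has all its finite subsets in $\cF_\tau$. Its long initial segments are not in $\cS$, so the nodes $s$ with $M_s\cap M\ne\emptyset$ form an infinite chain in $\tau$. Hence $\cF_\tau$ is admissible whenever $\tau$ is well-founded.

Let $\mathcal D$ be the set of finitely supported rational sequences, and put $|w|=\max\{\norm w_\infty,\norm{\hat qw}\}$ for $w\in c_{00}$. Consider the quadruples $(\tau,L,f,F)$ in which $\tau$ is a tree, $L\in\N$, $f$ maps $\mathcal D$ into the paths, and $F$ maps $\mathcal D$ into $\R^\N$. They form a Polish space in the product topology. The following conditions define a Borel subset of it.
\begin{enumerate}[label=(\arabic*)]
\item $f(0)=0$, and $F(w)=w$ whenever $\mathbf qw=0$.
\item $\lim_m\zeta_i(f(w)(m))=q_i(F(w)|_{I_i})$ for all $i$ and $w$.
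\item If $\supp(w-w')$ and $\{m_0<\cdots<m_r\}$ belong to $\cF_\tau$, and $y=f(w)-f(w')$, then
\[
\max\Big\{\norm{F(w)-F(w')}_\infty,\ \sum_{l=1}^r\norm{y(m_l)-y(m_{l-1})}\Big\}\le L|w-w'| .
\]
\end{enumerate}
The set of trees occurring in such a quadruple is therefore analytic. By our assumption, \eqref{eq:zeta}, and Lemmas~\ref{lem:maps} and~\ref{lem:tsirelson}, it contains every well-founded tree. The set of well-founded trees is not analytic \cite[Section~27.A]{Kec}. Hence some quadruple satisfying (1)--(3) has a tree $\tau$ with an infinite branch.

Let $M$ be the union of the sets $M_t$ along this branch. Every finite subset of $M$ lies in $\cF_\tau$. Choose $q$ by \eqref{eq:bad} for the constant $L$ of the quadruple. By the choice of the $M_t$, there is an infinite frame for $q$ with $m_l\in M$ and $I_{i_j}\subseteq M$ for all $l,j$.

Give $c_{00}(V)$ the norm $|v|=|Jv|$, and define $\varphi,\Phi$ on rational vectors by \eqref{eq:read}. By (1), (3) and \eqref{eq:mass}, they extend to $L$-Lipschitz maps into $\cL_V$ and $\ell_\infty(V)$, and $\Phi$ fixes $c_{00}(\ker q)$. By (2) and \eqref{eq:telescope}, $\Sigma\varphi=q\Phi$. Condition (a) of Proposition~\ref{prop:obstruction} holds by the definition of $\mathcal Q$. Condition (b) holds because $(J(xe_j))_j$ and $(\hat qJ(xe_j))_j$ are bounded block sequences in $c_0$ and in the reflexive space $G$, respectively. That proposition now contradicts the choice of $q$.
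\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a) and (b), take $Z=\Ts$ and $Z=\ell_2$. In both cases $X^*$ and $X^{**}$ are separable, and so are the higher duals, because $X^{***}\cong X^*\oplus Z^*$ with $Z$ reflexive. For (c), an infinite-dimensional space not containing $\ell_1$ fails the Schur property by Rosenthal's theorem, while closed subspaces of finite codimension are complemented.
\end{proof}

The conclusion of Theorem~\ref{thm:main}(ii) does not follow from the hypothesis of (i). This is essentially contained in Kalton's work on sections of quotient maps \cite{Kal04}; we include a short proof.

\begin{proposition}\label{prop:positive}
If $X^{**}/X\cong\ell_p$ with $1<p<\infty$, then $B_X$ is a uniformly continuous retract of $B_{X^{**}}$.
\end{proposition}

\begin{proof}
Let $\pi\colon X^{**}\to\ell_p$ be a surjection with kernel $X$. For each $m$, choose a finite-dimensional $E\subseteq X^{**}$ which $\pi$ maps onto $\ell_p^m$, with an openness constant independent of $m$. Local reflexivity gives $u\colon E\to X$ of norm at most $2$ fixing $E\cap X$. Then $s_m(\pi x)=x-ux$ defines uniformly bounded linear right inverses of $\pi$ on the spaces $\ell_p^m$.

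For $x\in S_{\ell_p}$, put $\phi(x)=\sum_m|x_m|^ps_m(x_1,\ldots,x_m)$ and $t_m=\sum_{j>m}|x_j|^p$. The map $\phi$ is bounded and Lipschitz, and
\[
\norm{\pi\phi(x)-x}\le\sum_m(t_{m-1}-t_m)t_m^{1/p}\le\int_0^1t^{1/p}\,dt<1 .
\]
By \cite[Lemma~2.5]{Acu}, whose proof uses only the boundedness of $\pi$, such an approximate section yields a uniformly continuous right inverse of $\pi$ on the unit ball. After a dilation and a translation, we obtain one, $\sigma$, on $\norm\pi B_{\ell_p}$ with $\sigma(0)=0$. Now compose $x\mapsto x-\sigma(\pi x)$ with the radial retraction of $X$ onto $B_X$.
\end{proof}

\section{The counterexample of type 2}\label{sec:type}

Let $B$ be a Banach space. Sequences $x=(x(m))_{m\ge0}$ in $B$ will always satisfy $x(0)=0$. A \emph{jump} of $x$ is an index $m$ with $x(m)\ne x(m-1)$. For $k\ge0$ and $r\ge1$, put
\[
\rho_{k,r}(x)=\sup_{m_0\le\cdots\le m_{2^k}}\Big(2^{-k}\sum_{j=1}^{2^k}\norm{x(m_j)-x(m_{j-1})}^r\Big)^{1/r},\qquad\rho_k=\rho_{k,1}.
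\]
These quantities are nonincreasing in $k$ and nondecreasing in $r$. For $1<p<\infty$, let $v_p(B)$ be the closure of the eventually constant sequences in the Banach space of sequences with
\[
\norm x_{v_p}=\Big(\sum_{k\ge0}2^{2k/p}\rho_k(x)^2\Big)^{1/2}<\infty .
\]
This norm dominates the supremum norm, stopping is contractive, and $\norm{b\chi_m}_{v_p}=C_p\norm b$ for $b\in B$.

These are vector-valued versions of the spaces of Pisier and Xu \cite{PX}, and the type and duality estimates below follow their ideas. We give direct proofs of the statements we need. The letter $C$ denotes constants which may change from line to line, and $p'$ is the exponent conjugate to $p$.

\begin{lemma}\label{lem:steps}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every eventually constant sequence $x$ is a finite sum $\sum_{k\ge0}x_k$, where $x_k$ has at most $2^{k+2}$ jumps and $\norm{x_k}_\infty\le2\rho_k(x)$.
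\item Let $1\le r<p<s<\infty$ with $s\ge2$, and let $\Omega$ be a finite probability space. Let $u=\sum_{k\ge0}u_k$ be a finite sum of sequences in $L_s(\Omega;B)$, where $u_k$ has at most $2^{k+2}$ jumps and $\norm{u_k}_\infty\le\alpha_k$. Then the sample sequences $u_\omega$, $\omega\in\Omega$, satisfy
\[
\E\sum_{l\ge0}2^{2l/p}\rho_{l,r}(u_\omega)^2\le C\sum_k2^{2k/p}\alpha_k^2,
\]
where $C$ depends only on $r,p,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $k$. Put $t_0=0$, and let $t_{j+1}$ be the first $m>t_j$, if there is one, with $\norm{x(m)-x(t_j)}>\rho_k(x)$. By the definition of $\rho_k$, fewer than $2^k$ of these times are positive. Let $w_k(m)=x(t_j)$, where $t_j$ is the last of them not exceeding $m$. Then $\norm{x-w_k}_\infty\le\rho_k(x)$ and $w_0=0$. Also $w_k=x$ for large $k$, since $\rho_k(x)\to0$. Take $x_k=w_{k+1}-w_k$.

(ii) Let $c_1,\ldots,c_n$ be the values of $u_k$ at its jumps. In a chain of increments, each interval of constancy contains the start of at most one nonzero increment and the end of at most one. Hence, for $t\in\{r,s\}$,
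\[
\rho_{l,r}((u_k)_\omega)\le2\Big(2^{-l}\sum_i\norm{c_i(\omega)}^t\Big)^{1/t}\le2(n2^{-l})^{1/t}\Big(\frac1n\sum_i\norm{c_i(\omega)}^s\Big)^{1/s}.
\]
The $L_2$-norm of the right side is at most $8\cdot2^{(k-l)/t}\alpha_k$. Use $t=r$ if $l\ge k$, and $t=s$ otherwise. With $\beta=\min\{1/r-1/p,\,1/p-1/s\}>0$, we obtain
\[
2^{l/p}\norm{\rho_{l,r}(u_\omega)}_{L_2}\le8\sum_k2^{-\beta|k-l|}2^{k/p}\alpha_k .
\]
Young's convolution inequality completes the proof.
\end{proof}

Say that $B'$ \emph{norms} $B$ if there is a bounded bilinear form on $B'\times B$ such that $\norm b\le C\sup\{\langle b',b\rangle:\norm{b'}\le1\}$ for $b\in B$. If $B'$ has type $r>1$, the usual duality argument then shows that $B$ has cotype $r'$.

\begin{proposition}\label{prop:PX}
Let $1<p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B$ has type $r$, where $1<r\le2$ and $r<p$, then $v_p(B)$ has type $r$.
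\item If $B'$ norms $B$, then $v_{p'}(B')$ norms $v_p(B)$.
\item If $s>p$, then $\Var_s(x)\le C\norm x_{v_p}$ on $v_p(B)$.
\item If $p>2$ and $B$ has type $2$, then every bounded sequence of finitely supported elements of $v_p(B)$ with successive supports has convex combinations of arbitrarily small norm.
\end{enumerate}
\end{proposition}

\begin{proof}
By density, it suffices to consider eventually constant sequences.

(i) Lemma~\ref{lem:steps}, with $\Omega$ a single point, gives
\begin{equation}\label{eq:rmean}
\sum_k2^{2k/p}\rho_{k,r}(x)^2\le C\norm x_{v_p}^2 .
\end{equation}
Fix $s>\max\{p,2\}$, and regard a Rademacher sum $u=\sum_i\eps_ix_i$ as a sequence in $L_s(\Omega;B)$. Kahane's inequality and the type of $B$, applied to each increment, give $\rho_k(u)\le\rho_{k,r}(u)\le C(\sum_i\rho_{k,r}(x_i)^r)^{1/r}$. Decompose $u$ by Lemma~\ref{lem:steps}(i) and apply Lemma~\ref{lem:steps}(ii). This yields
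\[
\E\Big\|\sum_i\eps_ix_i\Big\|_{v_p}^2\le C\sum_k2^{2k/p}\Big(\sum_i\rho_{k,r}(x_i)^r\Big)^{2/r}\le C\Big(\sum_i\norm{x_i}_{v_p}^r\Big)^{2/r}.
\]
The last step uses Minkowski's inequality in $\ell_{2/r}$ and \eqref{eq:rmean}.

(ii) Put $\langle g,x\rangle=\sum_{m\ge1}\langle g(m),x(m)-x(m-1)\rangle$. Decompose $g=\sum_kg_k$ by Lemma~\ref{lem:steps}(i). Summing over the intervals of constancy of $g_k$ gives $|\langle g_k,x\rangle|\le C2^k\rho_k(g)\rho_k(x)$. By the Cauchy--Schwarz inequality, $|\langle g,x\rangle|\le C\norm g_{v_{p'}}\norm x_{v_p}$.

Conversely, for each $k$ choose a chain attaining $\rho_k(x)$, and norm its increments by elements of $B_{B'}$. This gives a sequence $h_k$ with at most $2^k+1$ jumps, $\norm{h_k}_\infty\le1$, and $\langle h_k,x\rangle\ge C^{-1}2^k\rho_k(x)$. For finitely supported $\lambda_k\ge0$, put $g=\sum_k\lambda_k2^{-k/p'}h_k$. Lemma~\ref{lem:steps}(ii) gives $\norm g_{v_{p'}}\le C\norm\lambda_2$, while $\langle g,x\rangle\ge C^{-1}\sum_k\lambda_k2^{k/p}\rho_k(x)$. Take the supremum over $\norm\lambda_2\le1$.

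(iii) In the decomposition of Lemma~\ref{lem:steps}(i), $\Var_s(x_k)\le C2^{k/s}\rho_k(x)$. Sum over $k$ and use the Cauchy--Schwarz inequality.

(iv) Let $(x_l)$ be such a sequence. After discarding terms, we may assume that consecutive supports are separated by a gap. Put $x=\sum_{l\le n}x_l$ and $x'=\sum_{l\le n}\eps_lx_l$ for arbitrary signs. If an increment crosses a gap, split it at a point of the gap, where both $x$ and $x'$ vanish. This shows that $2^k\rho_k(x)\le2^{k+1}\rho_{k+1}(x')$, so $\norm x_{v_p}\le2\norm{x'}_{v_p}$. Averaging over the signs and using (i) gives $\norm x_{v_p}=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Choose $2<p_1<s<p_2<2+\eps$. Let $U$ be the closed span of the vectors $e_m=\chi_m-\chi_{m+1}$, $m\ge1$, in $v_{p_2}(\R)$. The truncations $x\mapsto x^m-x(m)\chi_{m+1}$ are uniformly bounded, so $(e_m)$ is a seminormalised basis of $U$. It is shrinking by Proposition~\ref{prop:PX}(iv).

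Put $Z=W=\ell_2(U)$. Enumerate the basis vectors of all the summands as $(b_m)$, preserving the order within each summand. This is a shrinking basis of $Z$. Let $E_m$ be the span of $b_1,\ldots,b_m$, and let $T$ be multiplication by $2^{-i}$ on the $i$th summand. Let $Y$ consist of the paths belonging to $v_{p_1}(Z)$. By Proposition~\ref{prop:PX}(i) and (iv), $Z$ and $Y$ have type $2$, and $Y$ is a path space. So $X=X(Y,T)$ has type $2$.

Let $r=(2+\eps)'$, so that $r<p_2'<p_1'$. By Proposition~\ref{prop:PX}(i) and (ii), the space $Z'=\ell_2(v_{p_2'}(\R))$ has type $r$ and norms $Z$. Likewise, $v_{p_1'}(Z')$ has type $r$ and norms $Y$. Hence $X$ has cotype $2+\eps$.

In the shrinking FDD of Proposition~\ref{prop:pullback}, the first block is one-dimensional, and $(A_{m+1}-A_m)X$ consists of the vectors
\[
\big(z(\chi_m-\chi_{m+1})+t(Tb_{m+1})\chi_{m+1},\ tb_{m+1}\big)\qquad(z\in E_m,\ t\in\R).
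\]
The norm of this vector is equivalent to $\max\{\norm z,|t|\}$, uniformly in $m$. So the blocks have bases with uniformly bounded constants. Thus $X$ has a shrinking basis, which is bimonotone in an equivalent norm.

Suppose that $R\colon X^{**}\to X$ is a coarse retraction, and let $L$ be as in \eqref{eq:rescale}. The staircases $a_\bn$, of all lengths, form a bounded subset of $U$. Place them in the $i$th summand of $W$, where $i$ is fixed so large that $L\kappa\norm{Ta_\bn}\le1/4$ for all of them. Let $e_m^*$ be the coordinate functionals of this summand; they have norm at most $1$.

Let $k$ be a power of $2$ so large that $\delta=k^{1/p_2-1}$ satisfies $L\delta\le1/4$. Let $f,F$ be the maps obtained from $R_\delta$ by Lemma~\ref{lem:maps}. For $\bn\in[\N]^k$ we have $\norm{F(a_\bn)-a_\bn}\le1/2$ and $e_{n_1}^*(a_\bn)=1$. Therefore
\begin{equation}\label{eq:signal}
e_{n_1}^*(Qf(a_\bn))=e_{n_1}^*(TF(a_\bn))\ge2^{-i-1}.
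\end{equation}

If $\bn$ and $\bm$ interlace, then $a_\bn-a_\bm$ has $2k$ jumps and supremum norm $1/k$. By Lemma~\ref{lem:steps}(ii), its norm in $U$ is at most $C\delta$. Lemma~\ref{lem:maps} and Proposition~\ref{prop:PX}(iii) now give $\Var_s(f(a_\bn)-f(a_\bm))\le C\delta$, with $C$ independent of $k$. Lemma~\ref{lem:concentration} provides a path of finite $s$-variation, whose limit $z\in Z$ satisfies
\[
\lim_\bn\norm{Qf(a_\bn)-z}\le Ck^{1-1/s}\delta=Ck^{1/p_2-1/s}.
\]
Since $e_{n_1}^*(z)\to0$ as $n_1\to\infty$, \eqref{eq:signal} yields $2^{-i-1}\le Ck^{1/p_2-1/s}$. As $s<p_2$, this fails for large $k$.
\end{proof}

\begin{remark}
We leave two questions open. Theorem~\ref{thm:main} does not decide which infinite-dimensional Schur spaces, if any, are bidual quotients of spaces admitting no Lipschitz retraction from the bidual. We also do not know whether a separable space of nontrivial type can fail to admit a uniformly continuous retraction of $B_{X^{**}}$ onto $B_X$. The proof of Theorem~\ref{thm:type} uses the rescaling \eqref{eq:rescale}, which needs a retraction defined on all of $X^{**}$.
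\end{remark}

\end{document}
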